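# Lineshape of Spin-Split Cyclotron Resonance at the Crossover from Two Lines to One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the crossover from two cyclotron resonance lines to one, in the Cooper–Chalker model of a Wigner crystal, in the limit of small minority-spin concentration $p$. The spectrum is a doublet with splitting proportional to $[p/\ln(1/p)]^{1/2}$. The lower line is a Lorentzian, broadened by close pairs of minority spins. At the centre of the crossover its full width is a fraction $\pi/\ln(1/p)$ of the splitting. The upper line is asymptotically narrower. These results are proved without any decoupling approximation. At the same point, the coherent potential approximation gives a single semicircular band.

---

The cyclotron resonance of a dilute two-dimensional electron gas in GaAs consists of two lines, which give way to a single line as the density is raised [1]. Cooper and Chalker [2] traced this behaviour to Coulomb coupling between electrons of opposite spin, whose cyclotron frequencies differ slightly. They reproduced the measured spectra by diagonalising samples of a few hundred electrons, and described the crossover using a two-mode model with infinite-range coupling. Johansson [3] treated the same crystal in the coherent potential approximation (CPA), and Asano and Ando [4] diagonalised small quantum Hall systems. To our knowledge, no controlled result exists for the spectrum of the infinite disordered crystal in the crossover region.

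In this paper we obtain that spectrum when the spins are nearly polarised. We determine the range of couplings over which the crossover takes place, the positions and strengths of both lines, and their shapes at a resolution finer than their separation. The two-mode picture survives with different scales, while the CPA fails qualitatively.

Several of the physical ideas are old. Broadening by impurity pairs goes back to Lifshitz [5]. The anticrossing of a band with an impurity level has been studied by truncated cluster expansions [6], including for linear dispersion in two dimensions [7]. The insensitivity of a coupled mode to levels away from its own frequency is familiar from cavity polaritons [8]. Rigorous results for a related marginal problem, the four-dimensional Anderson model, concern weak white noise [9]. Here each impurity is at resonance, and pair levels lie inside the line whose shape we want. We deal with them by integrating by parts over the impurity positions, a device related to those of Wegner and Klopp [10].

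In the model of Ref. [2], the resonances are the eigenvalues $\omega$ of

$$H=IM-1_X,\qquad (Ma)_i=\sum_{j\ne i}\frac{a_i-a_j}{|R_i-R_j|^3}. \tag{1}$$

The $R_i$ form a triangular lattice of unit spacing, and $I$ is the interaction strength. Each site belongs independently, with probability $p$, to the set $X$ of minority spins. The absorption spectrum $S$ is the spectral measure of the normalised uniform vector, averaged over $X$, for a periodic $L\times L$ sample with $L\to\infty$.

The dispersion relation $\varepsilon(k)$ of $M$ is smooth and positive away from reciprocal lattice vectors. By Ewald summation [11], $\varepsilon(k)-v|k|$ is smooth and $O(k^2)$ near $k=0$, where $v=4\pi/\sqrt3$. One minority spin has a bound state if $I<I_c$, where $I_c$ is the zone average of $1/\varepsilon$. Its value is $0.104$ [2]. We define a small frequency $\Omega$, a detuning $\Delta$ and a scaled frequency $\zeta$ by

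$$p=v^{-3}\Omega^2\ell,\qquad \ell=\ln(1/\Omega),\qquad I=I_c+\Delta\,p/\Omega,\qquad \omega=I\Omega\zeta, \tag{2}$$

so that $\ell\sim\frac12\ln(1/p)$. We also set

$$\zeta_\pm=\frac{\Delta\pm\sqrt{\Delta^2+4}}2,\qquad Z_\pm=\frac1{1+\zeta_\pm^2},\qquad \gamma=\frac{\pi|\zeta_-|^3}{1+\zeta_-^2}. \tag{3}$$

Our main result is as follows. *Fix any real $\Delta$ and any $\epsilon>0$, and let $p\to0$. There are line centres $E_\pm=\zeta_\pm+O(\ell^{-1+\epsilon})$ such that*

$$S\{a<\ell(\zeta-E_-)<a'\}\to Z_-\int_a^{a'}\frac{\gamma\,dx}{\pi(x^2+\gamma^2)}\qquad\text{for all }a<a', \tag{4}$$

$$S\{\ell\,|\zeta-E_+|<a\}\to Z_+\qquad\text{for all }a>0. \tag{5}$$

Since $Z_++Z_-=1$, these two lines exhaust the oscillator strength. It passes from the upper line to the lower as $\Delta$ increases, over a range $|I-I_c|$ of order $[p\ln(1/p)]^{1/2}$. At $I=I_c$ the lines have equal strength and are split by $2I_c\Omega\sim2I_c[2v^3p/\ln(1/p)]^{1/2}$. The ratio of the full width of the lower line to this splitting is asymptotically $\pi/\ln(1/p)$.

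It is instructive to compare this with the earlier theories. Near its threshold, the two-mode model of Ref. [2] gives the same functions $\zeta_\pm$ and $Z_\pm$. However, its splitting and its crossover range are both of order $\sqrt p$, and its lines have no width. The CPA self-energy $\sigma$ for $H/I$ satisfies [3]

$$\sigma=-p\,\big[I-(1+I\sigma)\,g(\Omega\zeta-\sigma)\big]^{-1}, \tag{6}$$

where $g(z)=I_c+v^{-3}z\ln(-1/z)+O(z)$ is the zone average of $1/(\varepsilon-z)$. With $\sigma=\Omega\hat\sigma$, Eq. (6) reduces as $p\to0$ to $\hat\sigma=-1/(\Delta-\zeta+\hat\sigma)$. At $\Delta=0$ the resulting spectrum is the semicircle $\sqrt{4-\zeta^2}/2\pi$. Its maximum is midway between the two true lines.

The difference between the lines has a simple origin. Two minority spins at a small distance $r$ have a symmetric level, which is optically active and is lowered in proportion to $1/r$. Such levels can be resonant with the lower line but not with the upper one.

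We now prove Eqs. (4) and (5), in three steps. The first replaces the lattice by a continuum. The second shows that close pairs can be damped artificially without changing the spectrum. The third solves the damped problem.

We measure lengths in units of $v/\Omega$. The minority spins then have density $\rho=\ell/2\pi$, and the lattice spacing is exponentially small in $\rho$. Let $F(\zeta)=\int S(d\zeta')/(\zeta'-\zeta)$. By the continuity theorem for Stieltjes transforms, it suffices to find $E=E_\pm$ such that, for each fixed $w$ with ${\rm Im}\,w>0$,

$$\frac1\rho F\Big(E+\frac w\rho\Big)\to\frac{-1}{(1+\zeta_\pm^2)w+i\nu_\pm},\qquad \nu_-=\tfrac12|\zeta_-|^3,\quad\nu_+=0. \tag{7}$$

Until we choose it, $E$ is any real number in a small fixed neighbourhood of $\zeta_\pm$, and $\zeta=E+w/\rho$. All estimates are uniform in $E$. We fix $0<b\le10^{-3}$ and introduce

$$\Lambda=\rho^{10b},\quad n=\lceil\ln^2\rho\rceil,\quad r_s=\rho^{-1}\ln^3\rho,\quad r_0=\rho^{-1+10b},\quad r_1=\rho^{-1/2-b/4},\quad r_2=10nr_1. \tag{8}$$

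The sign $\lesssim$ denotes an inequality up to a fixed power of $\ln\rho$. *Negligible* means smaller than every inverse power of $\rho$, and $\mathbb E$ denotes the average over disorder.

The first step begins with the sample size. Let $a$ and $a'$ solve $(H/I-\Omega\zeta)a=1$ on samples of sides $L<L'$, and extend both periodically. Choose the spins to agree within $L/4$ lattice spacings of the origin, and let $\tau$ be a tent function of unit height supported there. The two equations give

$$\sum_i\tau_i(a_i-a_i')=\sum_{i\ne j}\frac{\tau_i-\tau_j}{|R_i-R_j|^3}\,a_i'a_j .$$

By translation invariance, $\mathbb Ea_i=F_L/\Omega$ and $\mathbb E|a_i|^2\le(\Omega\,{\rm Im}\,\zeta)^{-2}$, and similarly for $a'$. Hence $|F_L-F_{L'}|\le C\ln L/[L\Omega({\rm Im}\,\zeta)^2]$. The limit $L\to\infty$ therefore exists. With an error $O(1)$ in $F$, we may work on a torus $\mathbb T$ of scaled side $\rho^3[1+o(1)]$.

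On this torus $L^2p^2\to0$. We can thus couple the minority spins to a Poisson process of intensity $\rho$ so that, with probability tending to one, they correspond one to one with Poisson points in the same lattice cells. From now on $X$ denotes this process. We call a point a *seed* if it has a neighbour within $2r_s$. An *$r$-cluster* is a maximal set connected by steps of length at most $r$. Let $\mathcal G$ be the event that:

1. no two points are closer than $e^{-\Lambda}$;
2. every disc, of any radius $r$, contains at most $n(1+\rho r^2)$ points;
3. every unit disc contains at most $\ln^{10}\rho$ seeds.

The probability that $\mathcal G$ fails is negligible. For (1) this is a union bound over pairs. For (2), apply the Poisson tail bound to cells of area $1/\rho$. For (3), note that such a cell contains a seed with probability $O(\rho^{-1}\ln^6\rho)$, and that these events have finite range of dependence, so Chernoff's bound applies. Deleting points preserves $\mathcal G$. By (2), no $2r_1$-cluster has more than $2n$ points.

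Let $\chi(k)$ be a smooth radial function of $k/\Lambda$, equal to one for $|k|\le\Lambda$ and zero for $|k|\ge2\Lambda$. Let $\varphi(x)$ and $K(x)$ have Fourier transforms $\chi$ and $(1-\chi^2)/(|k|-E)$. Both decay faster than any power of $\Lambda r$, where $r=|x|$. With negligible error, we cut them off smoothly at $r=\Lambda^{-1/2}$ and normalise $\int\varphi=1$. Then $\int K$ is negligible, and

$$|\varphi|\le C\Lambda^2(1+\Lambda r)^{-3},\qquad |K|+r|\nabla K|\le Cr^{-1}(1+\Lambda r)^{-3},$$

$$K=\frac1{2\pi r}+O(\Lambda),\qquad K+x\cdot\nabla K=O(\Lambda)\qquad(r\ge e^{-\Lambda}). \tag{9}$$

The last two estimates hold because $(1-\chi^2)/|k|$ transforms to $1/2\pi r$ less a smooth function of size $\Lambda$. The rest of the symbol decays as $k^{-2}$ and contributes at most a logarithm.

For fields $\phi$ on $\mathbb T$ and amplitudes $f$ on $X$, we use the norms $\|\phi\|^2=|\mathbb T|^{-1}\int|\phi|^2$ and $\|f\|^2=(\rho|\mathbb T|)^{-1}\sum_y|f_y|^2$. The brackets $\langle\cdot,\cdot\rangle$ denote the corresponding bilinear forms, without complex conjugation. Define $(\Gamma\phi)_y=(\varphi*\phi)(y)$ and $(\mathcal Kf)_y=\rho^{-1}\sum_{y'\ne y}K(y-y')f_{y'}$. On $\mathcal G$, Schur's test gives $\|\Gamma\|\lesssim1$. The continuum problem is

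$$(|\nabla|-\zeta)\phi-\Gamma^Tf=1,\qquad -\Gamma\phi+(\Delta'-\zeta-\mathcal K)f=0, \tag{10}$$

with a real constant $\Delta'=\Delta+O(\Lambda/\rho)$ specified below. It is the resolvent equation of a self-adjoint operator. We claim that $F=\mathbb E\langle1,\phi\rangle+o(\rho)$.

To see this, eliminate the band from both problems. In each case the response is $-\zeta^{-1}+\zeta^{-2}\langle1,A^{-1}1\rangle$, with $A$ a matrix on the impurities. For the lattice, $A=(\Omega/p)(I-G)$ with $G=(M-\Omega\zeta)^{-1}$. For Eq. (10) it is

$$\tilde A=\Delta'-\zeta-\mathcal K-\Gamma(|\nabla|-\zeta)^{-1}\Gamma^T.$$

Since $\tilde A^{-1}$ is a block of a resolvent, $\|\tilde A^{-1}\|\le C\rho$. Both responses are always $O(\rho)$, so we need only show that $\|A-\tilde A\|=o(1/\rho)$ on $\mathcal G$.

Split $G$ in Fourier space with the factors $\chi^2$ and $1-\chi^2$. The first part gives the last term of $\tilde A$ with negligible error, because $\varepsilon=v|k|+O(k^2)$. In the second part, periodic images are negligible, and wavevectors comparable to the zone size contribute a rapidly decaying kernel. At smaller wavevectors, replacing $\varepsilon$ by $v|k|$ changes the symbol by a function whose $j$-th derivatives are $O(|k|^{-j})$. The off-diagonal elements of $G$ thus change by $O(|R|^{-2})$ in lattice units, and those of $A$ by $O(\Omega e^{2\Lambda})$. This is negligible, as is the effect of moving each impurity to its Poisson position.

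We are left with the kernel $K$ evaluated at $\zeta$ instead of $E$. Its frequency derivative is bounded by $C\ln(2+1/\Lambda r)(1+\Lambda r)^{-3}$. The difference therefore has absolute row sums $\lesssim\rho^{-1}(\Lambda^{-2}+\Lambda/\rho)$. Finally, the diagonal element of the second part of $G$ is $I_c+O(\Lambda\Omega)+v^{-3}\Omega\zeta[\ell+O(\ln\Lambda)]$. Together with $I$, it contributes $\Delta-\zeta+\delta(\zeta)$ to $A$. Here $\delta=O(\Lambda/\rho)$ is analytic in a fixed neighbourhood of $\zeta_\pm$ and real on the real axis. Setting $\Delta'=\Delta+\delta(E)$ completes the first step.

In the second step we damp the close pairs. Let $\alpha(u)$ equal $1$ for $u\le1$, $2-u$ for $1\le u\le2$, and $0$ for $u\ge2$. For $x\in X$, let $\alpha_x$ be $\alpha$ evaluated at the nearest-neighbour distance of $x$ divided by $r_s$. Let $d(x,y)$ be the least possible length of the longest step in a path through $X$ from $x$ to $y$ with at most $2n$ steps. Define

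$$\beta_{xy}=\alpha\big(d(x,y)/r_1\big),\qquad\theta_y=\sum_x\alpha_x\beta_{xy},\qquad V^x_y=\alpha_x\beta_{xy}\,(y-x),\qquad V_y=\sum_xV^x_y .$$

These are Lipschitz functions of the positions, and $\theta_y$ depends only on points within $r_2$ of $y$. We regard $V_y$ as a velocity of the point $y$, and write $\partial_V$ for the derivative along this flow.

On $\mathcal G$, the limit on the number of steps has no effect on $\beta$. If $|y-y'|\le r_1$, a path to either point extends to the other, so $\beta_{xy}=\beta_{xy'}$. It follows that

$$\theta_y=\theta_{y'},\qquad V_y-V_{y'}=\theta_y\,(y-y')\qquad(|y-y'|\le r_1). \tag{11}$$

The flow therefore dilates each $r_1$-cluster uniformly. Also on $\mathcal G$, we have $\theta\lesssim1$, $|V|\lesssim r_1$, $|\partial_V\theta|\lesssim1$ and $|{\rm div}\,V^x|\lesssim1$. For the last two bounds, note that $\alpha_x$ has gradient $O(1/r_s)$ only with respect to a separation of at most $2r_s$, while $\beta$ has gradient $O(1/r_1)$.

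Replace $\Delta'$ by $\Delta'-is\theta$ in Eq. (10), with $0<s\le\rho^{-b}$. Write $u=(\phi,f)$ for the solution and $F_s=\langle1,\phi\rangle$. Then

$${\rm Im}\,F_s={\rm Im}\,\zeta\,\|u\|^2+s\|\theta^{1/2}f\|^2,\qquad |F_s|\le\|u\|\le C\rho,\qquad\partial_sF_s=i\langle f,\theta f\rangle. \tag{12}$$

We shall show that the average of $\langle f,\theta f\rangle$ is small.

Let $Y$ be the union of the $r_1$-clusters that come within $2r_2$ of a seed. It contains the supports of $\theta$, $V$ and $\partial_V\theta$. On $\mathcal G$ it has $\lesssim1$ points in each unit disc. Split $\mathcal K=\mathcal K_{\rm near}+\mathcal K_{\rm far}$ at the distance $r_1$, so that

$$(\Delta'-\zeta-is\theta-\mathcal K_{\rm near})f=h,\qquad h=\Gamma\phi+\mathcal K_{\rm far}f. \tag{13}$$

On $\mathcal G$ we have

$$\|1_Yh\|\lesssim\rho^{1/2+b/4},\qquad\|1_Yf\|\lesssim(\rho/s)^{1/2}. \tag{14}$$

To prove the first bound, note that Eq. (10) gives $\|\nabla\phi\|\lesssim\rho$. The squared $H^{-1}$ norm of $\varphi$ is $O(\ln\Lambda)$, so $|(\Gamma\phi)_y|$ is $\lesssim$ the $H^1$ norm of $\phi$ in a unit disc about $y$. Summing over $Y$ gives $\|1_Y\Gamma\phi\|\lesssim\rho^{1/2}$. Next, the squared entries in a row of $\mathcal K_{\rm far}$ sum to $\lesssim(\rho r_1)^{-2}$. The Cauchy–Schwarz inequality within unit discs then gives $\|1_Y\mathcal K_{\rm far}\|\lesssim(\rho r_1)^{-1}=\rho^{-1/2+b/4}$.

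The second bound follows from Eq. (12) on clusters where $\theta\ge1$. Any other cluster has no pair closer than $r_s$, so there $\|\mathcal K_{\rm near}\|\le Cn/\rho r_s=o(1)$. Since $|\Delta'-\zeta|$ is bounded below, Eq. (13) bounds $f$ on such a cluster by a constant times $h$.

Now differentiate $F_s$ along the flow. By Eqs. (9) and (11), $\partial_V\mathcal K_{\rm near}=-\theta\mathcal K_{\rm near}$, apart from a matrix on $Y$ of norm $\lesssim\Lambda/\rho$. The entries of $\partial_V\mathcal K_{\rm far}$ are $\lesssim1/\rho r$ and have at least one index in $Y$, so the estimate just used for $\mathcal K_{\rm far}$ applies to them. Likewise $\|(\partial_V\Gamma)\phi\|\lesssim r_1\Lambda\rho^{1/2}$, with support in $Y$. The term $s\,\partial_V\theta$ contributes $\lesssim s\|1_Yf\|^2\lesssim\rho$. Thus $\partial_VF_s$ equals $-\langle f,\theta\mathcal K_{\rm near}f\rangle$ up to these errors. Using Eq. (13) to eliminate $\mathcal K_{\rm near}f$, and then Eq. (14), we obtain on $\mathcal G$

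$$\big|\partial_VF_s+(\Delta'-\zeta)\langle f,\theta f\rangle\big|\lesssim\rho^{1+b/4}s^{-1/2}. \tag{15}$$

It remains to average $\partial_VF_s$. Mecke's formula [12] expresses the average of a sum over $x\in X$ as $\rho\int dx$ of the average with a point added at $x$. Let $B_x$ be the disc of radius $r_2$ about $x$. The field $V^x$ leaves $x$ fixed and moves only points within $r_2/2$ of it. Condition on $X'=X\setminus B_x$ and on the number of points inside the disc, which are then independent and uniform. The divergence theorem gives

$$\mathbb E\,\partial_VF_s=-\mathbb E\sum_x\big[F_s(X)-F_s(X')\big]\,{\rm div}\,V^x. \tag{16}$$

The subtraction is allowed because $F_s(X')$ does not depend on the points inside. Coincidences of points give no boundary term, since they have codimension two and $F_s$ is bounded.

Configurations outside $\mathcal G$ contribute negligibly to the averages of Eqs. (15) and (16). Indeed, every term is bounded by a power of $\rho|X|$ divided by the smallest separation, and this has a moment of order $3/2$ that is polynomial in $\rho$.

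Let $(\phi',f')$ be the solution for $X'$, with $f'$ extended by zero. It solves the equations for $X$ apart from a remainder $\xi^x$ in the second equation, so $F_s(X')-F_s(X)=\langle\xi^x,f\rangle$. For $y$ in $B_x$, the remainder is $\xi^x_y=-\Psi(y;X')$, where

$$\Psi(y;X')=(\varphi*\phi')(y)+\rho^{-1}\sum_{y'\in X'}K(y-y')f'_{y'}.$$

Outside $B_x$ it arises only from the change in $\theta$. It is then $\lesssim|f'_y|$, and it vanishes beyond a distance $2r_2$ from $x$.

On $\mathcal G$ we may set $K=0$ for $r<e^{-\Lambda}$ in $\Psi$. Then $|K|*|K|\le C\min[\Lambda,\ln(2+1/r)]$, and Schur's test gives $\|\Psi(\cdot\,;X)\|\lesssim\|u\|$. By translation invariance, $\mathbb E\,1_{\mathcal G}|\Psi(y;X)|^2\lesssim\rho^2$ at each fixed $y$. Similarly, the sum of $|f_y|^2$ over a disc of radius $2r_2$ has average $\lesssim\rho^2$. Both bounds also hold for $X'$, whose law is that of $X$ conditioned on $B_x$ being empty, an event of probability at least $1/2$.

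Only seeds contribute to Eq. (16). The event that $x$ is a seed has probability $\lesssim1/\rho$. Both this event and the positions inside $B_x$ are independent of $X'$. Hence $\mathbb E\,1_{\mathcal G}\sum_{x\text{ seed}}\|\xi^x\|^2\lesssim\rho$. The supports of the $\xi^x$ lie in $Y$ and overlap $\lesssim1$ times. The Cauchy–Schwarz inequality and Eq. (14) now give $|\mathbb E\,\partial_VF_s|\lesssim\rho s^{-1/2}$. Combining this with Eqs. (12) and (15), and integrating over $s$, we find

$$|\mathbb EF_0-\mathbb EF_s|\lesssim\rho^{1-b/4}\qquad\text{at }s=\rho^{-b}. \tag{17}$$

This error is $o(\rho)$, although the damping greatly exceeds the linewidth.

In the third step we fix $s=\rho^{-b}$. Put $t=1/(\Delta'-E)$ and $D=t^{-1}-is\theta-\mathcal K$. Split $\mathcal K=\mathcal K_0+\mathcal K_1$ at the distance $r_0$, so that $D+\mathcal K_1$ is block diagonal on $r_0$-clusters. Let $T$ be its inverse on clusters of at most $2n$ points, and zero on larger ones.

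A block containing a pair closer than $r_s$ has $\theta\ge1$, so the absolute row sums of $T$ there are $\lesssim\rho^b$. In any other block $\|\mathcal K_0\|=o(1)$, and they are $\lesssim1$. On $\mathcal G$, the absolute row sums of $\mathcal K_1$ are $\lesssim1/\rho r_0+1/\Lambda\lesssim\rho^{-10b}$. The series $D^{-1}=\sum_j(T\mathcal K_1)^jT$ therefore converges on $\mathcal G$, and $D^{-1}-T$ has absolute row sums $\lesssim\rho^{-8b}$.

For all configurations, define

$$U=\Gamma^T\sum_{j\le j_0}(T\mathcal K_1)^jT\,\Gamma,\qquad\bar U=\mathbb EU,\qquad W=U-\bar U. \tag{18}$$

The constant $j_0$ is chosen so that, on $\mathcal G$, the omitted terms are $O(\rho^{-100})$. The kernel $U(x,x')$ is symmetric, vanishes for $|x-x'|>C\Lambda^{-1/2}$, and depends only on points within that distance of $x$. It is bounded by a power of $\rho|X|$, so we may again disregard configurations outside $\mathcal G$ in averages. On $\mathcal G$, $\int|U|\,dx'\lesssim\rho^b$. Thus $\bar U$ is a convolution, with $|\bar U(k)-\bar U(0)|\lesssim\rho^{-4b}|k|$.

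To estimate $W$, divide the torus into cells of area about $1/\rho$, and let $U^{(i)}$ result from resampling cell $i$. When both configurations lie in $\mathcal G$, this changes $\lesssim1$ entries of $T$, each by $\lesssim\rho^b$. Telescoping the products in Eq. (18), with $T$ extended by zero to the union of the two configurations, gives $|U-U^{(i)}|\lesssim\Lambda^4\rho^{b-1}$ pointwise. At most $\rho$ cells affect a given $U(x,x')$. Burkholder's inequality [13] implies $\|W\|_q^2\le C_q\sum_i\|U-U^{(i)}\|_q^2$ for the moment norms of order $q\ge2$. Hence

$$\|W(x,x')\|_q\le C_q\,\lambda\rho^{-b/2},\qquad\lambda=\rho^{-1/2+42b}. \tag{19}$$

Apply this, with $q$ large, to the Hilbert–Schmidt norm on each unit square. A union bound shows that the operator norm obeys $\|W\|\le C\lambda$ with probability tending to one.

Define $Q(k)=|k|+\rho^{-1}-\bar U(k)+\bar U(0)$, which satisfies $|Q|\ge(|k|+\rho^{-1})/2$. Let $P=1/Q$ for $|k|\le\rho$, and $P=0$ otherwise. Then $\int|P(x)|^2dx=|\mathbb T|^{-1}\sum_k|P(k)|^2\lesssim1$. Put

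$$\phi_1=PW1,\qquad\Sigma=\mathbb E\langle W1,\phi_1\rangle,\qquad R=W\phi_1-\Sigma,\qquad m(E)=E+\bar U(0)+\Sigma .$$

The field $W1$ has mean zero and range of dependence less than one, so each Fourier coefficient has variance at most $C\lambda^2/|\mathbb T|$. Consequently $\mathbb E\|\phi_1\|^2\lesssim\lambda^2$ and $|\Sigma|\lesssim\lambda^2$.

The Fourier coefficients of $R$ have mean zero. Up to a constant, they equal $|\mathbb T|^{-1}\iint g_k(x)P(x-x')g_0(x')\,dx\,dx'$, where $g_k=We^{-ik\cdot x}$. The covariance of $g_k(x_1)g_0(x_2)$ and $g_k(x_3)g_0(x_4)$ vanishes unless $x_1,x_2$ lie within unit distance of $x_3,x_4$, in one order or the other. Each coefficient therefore has variance at most $C\lambda^4|\mathbb T|^{-1}\int|P|^2$. If $\Pi$ projects onto $|k|\le\rho^{-1/4}$, it follows that

$$\mathbb E\|\Pi R\|^2\lesssim\lambda^4\rho^{-1/2}. \tag{20}$$

We can now choose $E$. With $\varrho=1-tD1=t(is\theta+\mathcal K1)$, we have the identity

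$$\langle1,D^{-1}1\rangle=t\langle1,1\rangle+t\langle1,\varrho\rangle+\langle\varrho,D^{-1}\varrho\rangle .$$

The average fraction of points with $\theta>0$ is $\lesssim1/\rho$, and $\int K$ is negligible. Thus $|\mathbb E\langle1,\varrho\rangle|\lesssim1/\rho$. Also $\mathbb E\,1_{\mathcal G}\|\varrho\|^2\lesssim\Lambda/\rho$, because $\int_{r>e^{-\Lambda}}K^2=O(\Lambda)$. We conclude that

$$m(E)=E+\frac1{\Delta-E}+O(\rho^{-1+85b}).$$

The leading part has simple zeros at $\zeta_\pm$, and $m$ is continuous. We may therefore fix $E=\zeta_\pm+O(\rho^{-1+85b})$, independent of $w$, with ${\rm Re}\,m(E)=0$. Then $t\to-\zeta_\pm$.

The linewidth is set by ${\rm Im}\,m$. On $\mathcal G$, ${\rm Im}\,D^{-1}=s\bar D^{-1}\theta D^{-1}$, where the bar on $D$ denotes complex conjugation. Each unit disc has $\lesssim1$ points with $\theta>0$, so $|{\rm Im}\,U(x,x')|\lesssim\rho^{-1+41b}$. This bounds $\|{\rm Im}\,W1\|$ in mean square, and gives $|{\rm Im}\,P(k)|\lesssim\rho^{-1+41b}|P(k)|$. It follows that $|{\rm Im}\,\Sigma|\lesssim\rho^{-1+41b}\lambda=o(1/\rho)$.

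The same identity, with $|D^{-1}1-T1|\lesssim\rho^{-8b}$, gives

$${\rm Im}\,\bar U(0)=s\,\mathbb E\|\theta^{1/2}T1\|^2+o(1/\rho).$$

Clusters with no pair closer than $r_s$ contribute $\lesssim s/\rho$ to this average. Clusters containing such a pair together with a third point, or with another seed within $r_2$, contribute $\lesssim\rho^{-2+21b}$. The remaining clusters are isolated pairs. For these, $\theta=2$ and $T1=[t^{-1}-K(x)/\rho-2is]^{-1}$, where $x$ is the separation. By Mecke's formula they contribute

$$[1+o(1)]\,\rho\int_{r\le r_s}\frac{2s\,d^2x}{(t^{-1}-K/\rho)^2+4s^2}.$$

By Eq. (9), $K/\rho$ differs by $o(s)$ from $\mu=1/2\pi\rho r$, except on a set of negligible area. The measure becomes $\rho\,d^2x=d\mu/(2\pi\rho\mu^3)$, with $\mu\ge1/(2\pi\ln^3\rho)$. The integrand is a Lorentzian of area $\pi$ centred at $\mu=1/t$, and its tails contribute $\lesssim s/\rho$. The centre lies in the range of integration only if $t>0$, which is the case of the lower line. Thus

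$$\rho\,m(E)\to i\nu_\pm. \tag{21}$$

In particular, $|E+\bar U(0)|\lesssim\lambda^2$.

Finally, eliminate $f$ from the damped equations. The remaining estimates hold with probability tending to one, by Markov's inequality. We have $\mathcal L\phi=1$, with the symmetric operator

$$\mathcal L=Q-\big[E+\bar U(0)+\rho^{-1}\big]-W-\frac w\rho(1+U')+O(\rho^{-99}),\qquad U'=\Gamma^T(D-w/\rho)^{-1}D^{-1}\Gamma .$$

Here $\|U'\|\lesssim\rho^{2b}$. Moreover $\|U'1-t^2\|\to0$, for three reasons:

- the product of inverses differs from $T^2$ by $\lesssim\rho^{-7b}$;
- $T=t$ except on a fraction $\lesssim\rho^{-1+20b}$ of the points;
- $\mathbb E\|\Gamma^T1-1\|^2=O(\Lambda^2/\rho)$.

Since $\|\phi\|\le C\rho$, the equation $\mathcal L\phi=1$ implies $\|\nabla\phi\|\lesssim\lambda\rho$.

Applying $\mathcal L$ to $1+\phi_1$ gives

$$\mathcal L(1+\phi_1)=-\Big[m+\frac w\rho(1+t^2)\Big]-R-(W1)_{|k|>\rho}-\frac w\rho(U'1-t^2)+R', \tag{22}$$

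where $\|R'\|\lesssim\lambda^3$. Pair this equation with $\phi$. The left side becomes $\langle1+\phi_1,1\rangle=1+o(1)$. By Eq. (20), the bound $\|R\|\lesssim\lambda^2$ and the gradient bound,

$$|\langle R,\phi\rangle|\lesssim\rho\|\Pi R\|+\rho^{1/4}\|R\|\,\|\nabla\phi\|\lesssim\lambda^2\rho^{3/4}+\lambda^3\rho^{5/4}\to0 .$$

The last three terms of Eq. (22) contribute $\lesssim\lambda^2$, $o(1)$ and $\lesssim\lambda^3\rho$ respectively. Therefore

$$\big[\rho m+(1+t^2)w\big]\,F_s/\rho\to-1$$

in probability. Since $F_s/\rho$ is bounded, its average also converges. Together with Eqs. (17) and (21), this proves Eq. (7). Taking $85b<\epsilon$ gives Eqs. (4) and (5).

In conclusion, we have found the limiting cyclotron resonance spectrum of the Cooper–Chalker crystal across its crossover from two lines to one. It is a doublet, with a Lorentzian lower line of known width and a narrower upper line. The line centres are located only to accuracy $\ell^{-1+\epsilon}$, and the width of the upper line is only bounded. The small parameter is $1/\ln(1/p)$, so the formulae are not meant as a fit to data at $p\approx0.1$, where the CPA describes experiment well [3]. Radiation damping and guiding-centre motion, which are absent from Eq. (1), would broaden both lines further [3].

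---

[1] M. Besson, E. Gornik, C. M. Engelhardt and G. Weimann, Semicond. Sci. Technol. **7**, 1274 (1992); G. M. Summers *et al.*, Phys. Rev. Lett. **70**, 2150 (1993).

[2] N. R. Cooper and J. T. Chalker, Phys. Rev. Lett. **72**, 2057 (1994).

[3] P. Johansson, *Cyclotron resonance lineshape in a Wigner crystal*, Phys. Rev. B **50** (1994), cond-mat/9411003.

[4] K. Asano and T. Ando, Phys. Rev. B **58**, 1485 (1998).

[5] I. M. Lifshitz, Sov. Phys. Usp. **7**, 549 (1965).

[6] M. A. Ivanov, V. M. Loktev and Yu. G. Pogorelov, Phys. Rep. **153**, 209 (1987).

[7] Yu. V. Skrypnyk and V. M. Loktev, cond-mat/0605354 and arXiv:1105.4907; Yu. G. Pogorelov, cond-mat/0603327.

[8] R. Houdré, R. P. Stanley and M. Ilegems, Phys. Rev. A **53**, 2711 (1996).

[9] S. Gabriel and T. Rosati, arXiv:2602.22509; Y. Deng and H. Shen, arXiv:2607.10105.

[10] F. Wegner, Z. Phys. B **44**, 9 (1981); F. Klopp, Commun. Math. Phys. **167**, 553 (1995).

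[11] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[13] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).
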